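# A short proof that planar graphs of girth five have fractional chromatic number bounded away from three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák and Hu proved that planar graphs of girth at least five and maximum degree at most Δ are $(6M:2M+1)$-colorable for some $M=M_\Delta$. We give a short proof, based on random cuts in place of their discharging and hyperbolicity arguments. The resulting bound on the fractional chromatic number does not depend on Δ, which proves a conjecture of Dvořák and Mnich.

## 1. Introduction

An *$(a:b)$-coloring* assigns $b$-element subsets of $\{1,\dots,a\}$ to the vertices so that adjacent vertices get disjoint sets. The fractional chromatic number $\chi_f$ is the least possible ratio $a/b$. For nonnegative vertex weights $w$, let $\alpha_w$ be the maximum weight of an independent set. By linear programming duality, $\chi_f(G)\le 1/p$ if and only if $\alpha_w(G)\ge p\,w(V(G))$ for all $w$.

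**Previous results.** Triangle-free planar graphs are 3-colorable by Grötzsch's theorem, and Jones [7] showed that their fractional chromatic number can be arbitrarily close to 3. For planar graphs of girth at least five, Dvořák and Mnich [3] proved that the independence ratio is bounded away from $1/3$. They conjectured that $\chi_f$ is bounded away from 3. Dvořák, Sereni and Volec [4] proved this for maximum degree four, and Dvořák and Hu [1] for every fixed maximum degree. Naserasr [11] recently bounded the circular chromatic number at odd girth $k$ by $2k/(k-2)$, which is below 3 only for $k\ge7$.

The proof in [1] is the only one I know of their theorem. It combines a long analysis of reducible configurations, eleven discharging rules, a strong hyperbolicity theorem for $(6:2)$-coloring [2], and the theory of hyperbolic families [12].

**What is new.** We prove the full conjecture, using none of that machinery.

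**Theorem 1.** *There is a constant $p>1/3$ such that every planar graph $G$ of girth at least five has $\chi_f(G)\le 1/p$.*

The main theorem of [1] follows.

**Corollary 2.** *For every Δ there is a positive integer $M$ such that every planar graph of girth at least five and maximum degree at most Δ is $(6M:2M+1)$-colorable, and hence has $\chi_f\le 3-\frac3{2M+1}$.*

Our $p$ is very close to $1/3$. We do not need, and do not reprove, the results of [1] on set colorings with six colors or their consequence for triangle-free graphs.

Theorem 1 uses two general theorems. Corollary 2 also uses a standard layering theorem, stated in Section 6, only to bound denominators.

* **Edmonds–Johnson [5].** Let $T$ be an even-sized vertex set in a connected multigraph. A *$T$-join* is an edge set whose odd-degree vertices are exactly $T$. Suppose that $x\ge0$ is a function on the edges, and that the edges leaving $S$ have total value at least 1 whenever $|S\cap T|$ is odd. Then some random $T$-join contains each edge $e$ with probability at most $x(e)$.
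* **Kostochka–Yancey [9].** Put $\rho(H)=5|V(H)|-3|E(H)|$. Every 4-critical graph has $\rho\le2$.

**The idea.** A planar graph of girth five has a random 2-coloring in which each edge is monochromatic with probability at most $1/5$. It has fewer than $5/3$ edges per vertex. So deleting the lighter end of every monochromatic edge costs at most a third of the weight on average, and leaves a bipartite graph. This gives $\chi_f\le3$. Section 3 improves the bound when no 5-cycle separates. Sections 4 and 5 carry the improvement across separating 5-cycles.

The duality between planar cuts and $T$-joins is classical; see Hadlock [6]. The contraction in Lemma 7 follows [9]. The bookkeeping in Lemma 5 is in the style of Radziszowski and Kreher [13].

## 2. Random cuts

Unless stated otherwise, graphs are plane and have girth at least five. A *pentagon* is a face whose boundary is a 5-cycle. We will repeatedly use this observation, for $K>0$:

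$$A\ge x/K\ \text{ and }\ A\ge B-Kx\quad\Longrightarrow\quad A\ge B/(K^2+1).\tag{$*$}$$

**Lemma 3.**

*(a) If $H$ has a cycle, then $\rho(H)\ge10$, with equality only if all faces are pentagons.*

*(b) At most $6\rho(H)$ vertices lie on faces that are not pentagons.*

*(c) Unless $H$ is a 5-cycle, any two adjacent vertices of degree two lie on a face that is not a pentagon.*

*Proof.* A forest has $\rho\ge2|V|$, which gives (b) for forests. Suppose $H$ has a cycle. Let $|F|$ be the boundary length of a face $F$ plus the number of isolated vertices on it. Then $|F|\ge5$, with equality only for pentagons. If $H$ has $k$ components and $i\le k-1$ isolated vertices, Euler's formula gives
$$\sum_F(|F|-5)=\rho-10-5(k-1)+i\le\rho-10.$$
This proves (a). It also proves (b), since $|F|\le6(|F|-5)$ when $|F|\ge6$.

For (c), two pentagons on the two sides of the edge would share a path with three edges. There are no 4-cycles, so they would have the same boundary, which would be all of $H$. ∎

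Call edge lengths $\ell\ge0$ *admissible* if every odd cycle has length at least 5.

**Lemma 4.** *If $\ell$ is admissible, there is a random 2-coloring of $V(H)$ in which each edge $e$ is monochromatic with probability at most $\ell(e)/5$.*

*Proof.* We may assume $H$ is connected. Let $T$ be the set of odd-degree vertices of its dual. If $|S\cap T|$ is odd, then an odd number of dual edges leave $S$. In $H$ these edges form an edge-disjoint union of cycles, one of which is odd. So the Edmonds–Johnson theorem applies to $\ell/5$. The complement of a $T$-join has all degrees even in the dual, so it is a cut of $H$. Color by the sides of this cut. ∎

Deleting the lighter end of each monochromatic edge leaves two independent sets. Hence
$$2\alpha_w(H)\ge w(V)-\frac15\sum_{uv\in E}\ell(uv)\min\{w(u),w(v)\}.\tag1$$
Take $\ell=1$ and put $V_t=\{v:w(v)>t\}$. The sum equals $\int_0^\infty|E(H[V_t])|\,dt$, so
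$$\alpha_w(H)\ge\frac{w(V)}3+\frac1{30}\int_0^\infty\rho(H[V_t])\,dt.\tag2$$

## 3. Graphs without separating 5-cycles

Call a graph *tidy* if no 5-cycle has vertices both inside and outside it. Subgraphs of tidy graphs are tidy. In a tidy graph, no 5-cycle uses two opposite edges at a vertex of degree four.

The next lemma is a special case of [3], and also follows from an inequality of Krüger [10]. We prove it directly.

**Lemma 5.** *There is $c_0>0$ such that every tidy graph with $n$ vertices has independence number $\alpha\ge(\frac13+c_0)n$.*

*Proof.* Let $m$ be the number of edges. By (1), $10\alpha\ge5n-m=(10n+\rho)/3$. Deleting a vertex of degree at least six increases $5n-m$ by at least one. If $r$ successive deletions of this kind leave maximum degree at most five, then $\alpha\ge n/3+r/10$. By $(*)$, it suffices to prove the lemma for the remaining graph. So assume that the maximum degree is at most five.

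A *move* selects an independent set $A$ and deletes a set $R\supseteq N[A]$. It may also give a *discount* at a surviving vertex of degree four that has lost exactly one neighbor. The edge opposite the lost edge then gets length 2, and the other two get length 0. All other lengths are 1.

One discount preserves admissibility: a 5-cycle through that vertex uses lengths 0 and 2 there, and a longer odd cycle loses at most 2. Apply (1) to the surviving graph and add $A$. This improves the bound $10\alpha\ge5n-m$ by the *profit*
$$10|A|-5|R|+\#\{\text{edges meeting }R\}+\#\{\text{discounts}\}.$$
To *take* $v$ is to use $A=\{v\}$ and $R=N[v]$. This has profit $\sum_{u\in N(v)}\deg u-5\deg v+5$.

Call a vertex *bad* if it has degree two and a neighbor of degree two. Call $z$ a *center* if $\deg z\ge4$ and no bad vertex is within distance two of $z$. We claim that near each center $z$ there is a move of profit at least 1.

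If a vertex within distance two of $z$ has degree at most two, take its neighbor of degree one if it has one, and otherwise take the vertex itself. Now assume all these degrees are at least three. One of the following applies.

* All neighbors of $z$ have the same degree as $z$. Take $z$.
* The vertex $z$ and a neighbor have degrees four and five, in some order. Delete the one of degree five and give a discount at the other.
* $\deg z=5$ and $z$ has a neighbor of degree three. Take that neighbor.
* $\deg z=4$, a neighbor $v$ has degree three, and the opposite neighbor $x$ has degree four. Take $v$ and give a discount at $x$.
* $\deg z=4$ and two opposite neighbors $v,x$ have degree three. Use $A=\{v,x\}$ and $R=N[A]$. No 5-cycle contains $vzx$, so $N(v)\cup N(x)$ is an independent set of five vertices. The profit is at least $20-35+16$.

This proves the claim. In each move, $R$ is within distance four of $z$ and any discount is within distance one. Moves at centers that are pairwise at distance at least ten can therefore be made together, and their profits add. The lengths remain admissible, since a cycle through two discounted vertices has at least five edges of length 1.

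As $2\rho=\sum_v(10-3\deg v)$, at least $(n-2\rho)/6$ vertices have degree at least four. By Lemma 3 there are at most $6\rho$ bad vertices, each within distance two of at most 26 vertices. So there are at least $n/6-157\rho$ centers. Choosing distant centers greedily gives
$$10\alpha\ge\frac{10n+\rho}3+\frac{n/6-157\rho}{5^{10}}\ge\Big(\frac{10}3+\frac1{6\cdot5^{10}}\Big)n.\qquad∎$$

**Lemma 6.** *There is $c_1>0$ such that every tidy graph has $\alpha_w\ge(\frac13+c_1)w(V)$ for all $w$.*

*Proof.* We may assume $w>0$. Let $w^-(v)$ be the least weight in $N[v]$, and put $\Lambda=\sum_v(w(v)-w^-(v))$.

If $v\in V_t$ has a neighbor outside $V_t$, that neighbor lies in a face of $H[V_t]$ incident with $v$. By tidiness this face is not a pentagon, unless $H[V_t]$ is a 5-cycle. In either case there are at most $6\rho(H[V_t])$ such vertices $v$, by Lemma 3. Now (2) gives
$$\alpha_w\ge w(V)/3+\Lambda/180.$$

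Fix $\theta>0$ with $e^{-\theta}(\frac13+c_0)>\frac13$. Choose $\xi\in[0,1)$ uniformly and give $v$ the level $\lfloor\xi+\theta^{-1}\log w(v)\rfloor$. Discard every vertex that has a neighbor of lower level. By concavity of $1-e^{-x}$, the probability of discarding $v$ is
$$\min\Big\{1,\ \frac1\theta\log\frac{w(v)}{w^-(v)}\Big\}\le\frac{1-w^-(v)/w(v)}{1-e^{-\theta}}.$$
Within each remaining component, weights differ by a factor of at most $e^\theta$. Applying Lemma 5 to the components gives
$$\alpha_w\ge e^{-\theta}\Big(\frac13+c_0\Big)\Big(w(V)-\frac\Lambda{1-e^{-\theta}}\Big).$$
Combine the two bounds by $(*)$. ∎

## 4. Extending from a 5-cycle

By the girth condition, a path that joins two vertices of a 5-cycle and is otherwise disjoint from it has at least three edges. Hence two distinct 5-cycles are disjoint or meet in a path of at most three vertices.

A *piece* is a tidy graph $Q$ whose outer face is bounded by a 5-cycle $C=12345$, and whose set $Q^\circ=V(Q)\setminus V(C)$ of *inner* vertices is nonempty. Every other 5-cycle of $Q$ bounds an inner face. An *ear* is a path between two vertices of $C$ through inner vertices only.

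For $S\subseteq Q^\circ$ put $\sigma(S)=\rho(Q[S\cup V(C)])-10$. Lemma 3 and tidiness give:

> **(P)** Always $\sigma(S)\ge0$. If $S\neq\emptyset$ and $\sigma(S)=0$, then $S=Q^\circ$, all faces of $Q$ are pentagons, and every edge of $C$ has an end with an inner neighbor.

Give the inner vertices weights $w$, with total $\omega$, maximum $w_{\max}$ and minimum $w_{\min}$. The *cost* of an edge not on $C$ is the least weight of an inner end. As in (2),
$$\frac15\sum_{e\notin E(C)}\operatorname{cost}(e)=\frac\omega3-\frac s{15},\qquad\text{where } s=s(Q)=\int_0^\infty\sigma(\{v\in Q^\circ:w(v)>t\})\,dt.\tag3$$
By (P), $s\ge w_{\max}-w_{\min}$. Let $W_i$ be the total weight of the inner neighbors of $i\in V(C)$, and let $W=\sum_iW_i$.

For an independent set $X$ of $C$, let $f(X)$ be the maximum weight of an independent subset of $Q^\circ$ with no neighbor in $X$. We write $f(13)$ for $f(\{1,3\})$, and extend $f$ to families of sets by summation. We need the following families, with indices modulo 5:

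* $T_i=\{\{i\},\{i+1,i+3\},\{i+2,i+4\}\}$, the color classes of a 3-coloring of $C$;
* $\Pi$, the five nonadjacent pairs of $C$.

**Lemma 7.** *Let $u\in Q^\circ$ and $v\in V(Q)\setminus\{u\}$. Every 3-coloring of $C$ extends to a 3-coloring of $Q$ in which $u$ and $v$ get different colors. In particular, $f(T_i)\ge\omega$.*

*Proof.* Add the edge $uv$ and identify like-colored vertices of $C$, turning $C$ into a triangle. Suppose the resulting abstract graph has a 4-critical subgraph $F$, so that $\rho(F)\le2$. The set $S=V(F)\cap Q^\circ$ is nonempty.

If $F$ misses the triangle, Lemma 3(a) gives $\rho(F)\ge10-3$, a contradiction. So $F$ meets the triangle in a nonempty subgraph $F_0$, and
$$\rho(F)\ge\rho(F_0)+\sigma(S)-3.$$
Here $\rho(F_0)=5$ if $F_0$ is a single vertex, and $\rho(F_0)\ge6$ otherwise. Hence $F_0$ is a single vertex, $\sigma(S)=0$, and $F$ contains every edge from $S$ to $C$. All these edges therefore end in one color class. But each color class misses some edge of $C$, contradicting (P). ∎

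**Lemma 8.** *Let $X$ and $Y$ be subsets of opposite color classes of a path $C-z$, and let $D\subseteq X\cup Y$. Suppose that no three-edge ear has both ends in $X$ or both in $Y$, and that every four-edge ear from $X$ to $Y$ has an end in $D$. Then*
$$f(X)+f(Y)\ge\frac{2\omega}3+\frac15\Big(\sum_{i\notin X\cup Y}W_i-\sum_{i\in D}W_i\Big).$$

*Proof.* Delete $z$ and all edges from $V(C)\setminus(X\cup Y)$ to $Q^\circ$. Give length 0 to the edges of $C-z$, length 2 to the edges from $D$ to $Q^\circ$, and length 1 to the rest.

An odd cycle meeting $C$ in at most one vertex has length at least 5. Any other odd cycle contains an odd ear with both ends in $X$ or both in $Y$, or an even ear from $X$ to $Y$. Such an ear has length at least 5 by hypothesis. So the lengths are admissible.

Apply Lemma 4. The path $C-z$ is properly colored. Delete the lightest inner end of every monochromatic edge. The remaining inner vertices form two independent sets, one with no neighbor in $X$ and the other with no neighbor in $Y$. By (3), their expected total weight is at least the stated bound. ∎

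**Lemma 9.** *We have $f(\Pi)\ge5\omega/3$ and $f(T_2)+f(T_5)\ge2\omega+s/5$. Moreover, $f(T_2)+f(T_5)>2\omega$ whenever $\omega>0$.*

*Proof.* Apply Lemma 4 to $Q$ with $\ell=1$. A 5-cycle always has at least one monochromatic edge, and has at most one in expectation. So it has exactly one, uniformly distributed. Let $e$ be this edge on $C$.

Delete the lightest inner end of every other monochromatic edge, and let $B$ be the remaining inner weight. By (3), $\mathbb EB\ge2\omega/3+s/15$. If $A$ is a set of consecutive vertices of $C$ meeting $e$, the color classes $X,Y$ of the path $C-A$ satisfy
$$f(X)+f(Y)\ge B.\tag4$$
Taking $A$ to be the clockwise end of $e$ gives $\frac25f(\Pi)\ge\frac23\omega$, the first claim.

Next view $C$ as the circle $\mathbb R/5\mathbb Z$ and choose a uniform point of $e$. Take $A=\{1\}$, $\{2,3\}$ or $\{4,5\}$ according as this point lies in $[\frac16,\frac{11}6)$, $[\frac{11}6,\frac72)$ or $[\frac72,\frac{31}6)$. Each choice has probability $1/3$, and $A$ meets $e$. So (4) gives the second claim:
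$$f(T_2)+f(T_5)=[f(24)+f(35)]+[f(14)+f(5)]+[f(13)+f(2)]\ge3\,\mathbb EB.\tag5$$

It remains to prove strictness when $s=0<\omega$. By (P), $w$ is constant, say $w=1$, all faces are pentagons, and $W_3+W_4>0$. Each face has exactly one monochromatic edge. So the number of monochromatic edges off $C$ is constant, and by (3) it is at most $\omega/3$. Thus $B\ge2\omega/3$ always. By (4), $f(X)+f(Y)\ge2\omega/3$ for any two disjoint pairs $X,Y\in\Pi$.

Suppose $W_2=0$. Lemma 8 with $D=\{2\}$ gives $f(2)+f(5)>2\omega/3$. Adding $f(13)+f(24)$ and $f(14)+f(35)$ proves strictness. The case $W_5=0$ is symmetric.

Now suppose $W_2,W_5>0$. No three-edge ear joins 1 to 3 or 1 to 4, since it would lie on a separating 5-cycle. Lemma 8, with $D=\{2\}$ and $D=\{5\}$ respectively, gives
$$f(13)+f(2)\ge\frac{2\omega}3+\frac{W_4+W_5-W_2}5,\qquad f(14)+f(5)\ge\frac{2\omega}3+\frac{W_2+W_3-W_5}5.$$
So the sum in (5) is at least $2\omega+(W_3+W_4)/5>2\omega$. ∎

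**Lemma 10.** *There are constants $c,g\in(0,1]$ such that the following hold for every piece $Q$.*

*(a) There is a set $E_0$ of at most five edges from $C$ to $Q^\circ$ such that, in the piece $Q-E_0$, we have $f(T_i)\ge(1+c)\omega$ for all $i$ and $w$.*

*(b) In $Q$ itself, $f(T_i)+f(T_j)\ge(2+g)\omega$ for all distinct nonadjacent $i,j$ and all $w$.*

*Proof.* (a) At most five other 5-cycles share an edge with $C$, since they bound faces. From each, put one edge between $C$ and $Q^\circ$ into $E_0$. Work in $Q-E_0$. It has no three-edge ears, and its four-edge ears have nonadjacent ends.

By symmetry let $i=5$. Apply Lemma 8 to $(X,Y)=(13,24)$, $(13,5)$ and $(24,5)$. A four-edge ear from $X$ to $Y$ must have ends $\{1,4\}$, $\{3,5\}$ and $\{2,5\}$ respectively. Each time let $D$ consist of the end $k$ with smaller $W_k$. Summing,
$$2f(T_5)\ge2\omega+\tfrac15\big(W-\min\{W_1,W_4\}-\min\{W_3,W_5\}-\min\{W_2,W_5\}\big).$$
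The three minima total at most $\frac{W_1+W_4}2+\frac{2W_3+W_5}3+\frac{2W_2+W_5}3\le\frac23W$. Hence $f(T_5)\ge\omega+W/30$.

On the other hand, Lemma 6 applied to the inner vertices with no neighbor on $C$ gives $f(T_5)\ge(1+3c_1)(\omega-W)$. Now use $(*)$.

(b) Put $\Phi=f(T_i)+f(T_j)-2\omega$. Restoring $E_0$ lowers each $f(X)$ by at most $5w_{\max}$. So (a) and Lemma 9 give
$$\Phi\ge2c\omega-30w_{\max}\qquad\text{and}\qquad\Phi\ge(w_{\max}-w_{\min})/5.$$
Hence $151\Phi\ge2c\omega-30w_{\min}$, which is at least $c\omega$ if $|Q^\circ|\ge30/c$. There are finitely many smaller pieces up to isomorphism. For each, $\Phi$ is a continuous function of $w$, and by Lemma 9 it is positive on the compact set $\omega=1$. So it has a positive minimum there. ∎

## 5. Gluing the pieces

Fix the absolute constants
$$N=\frac{10^6}{cg},\qquad\delta=\frac1{360(N+5)^2},\qquad\varepsilon=\frac{g\delta}{60},\qquad\kappa=\frac{180\delta}c,\qquad y=\frac13+\varepsilon.$$
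They satisfy $\kappa\le\frac12$, $\varepsilon\le c/60$, $y\le0.36$ and $40\kappa/N\le\varepsilon/2$.

A random independent set $X$ of a 5-cycle is *good* if, for all distinct vertices $u,v$ of the cycle,
$$\Pr(v\in X)=y\qquad\text{and}\qquad\Pr(u\in X,\ v\notin X)\ge\delta.$$
Given the first condition, the second probability is symmetric in $u$ and $v$. In the next lemma, a family of sets stands for the measure giving mass one to each member.

**Lemma 11.** *A good set $X$ on $C$ has a random superset $X^+$ with law $\sum_i\lambda_iT_i+\pi\Pi$, where all coefficients are nonnegative, $3\sum_i\lambda_i\ge\frac1{10}$, and $\lambda_i,\lambda_j\ge\delta/30$ for two distinct nonadjacent vertices $i,j$.*

*Proof.* Put $a_i=\Pr(X=\{i\})$ and $\mu=\Pr(X=\emptyset)$. Subtract $\sum a_iT_i$ and the mass at $\emptyset$ from the law of $X$. What remains is a signed measure on the five pairs, with the same total at every vertex. The pairs are the edges of an odd cycle, so this measure is $\pi\Pi$ for some $\pi$. From
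$$y=\sum a_i+2\pi\qquad\text{and}\qquad1=3\sum a_i+5\pi+\mu$$
we get $\pi=\mu+3\varepsilon\ge0$.

When $X=\emptyset$, replace it by a uniform member of a uniformly chosen $T_i$. Then $\lambda_i=a_i+\mu/15$, and $3\sum\lambda_i=1-5\pi\ge1-\frac52y\ge\frac1{10}$. Also
$$\delta\le\Pr(1\in X,\ 3\notin X)=a_1+a_2+a_3+\pi\le5(\lambda_1+\lambda_2+\lambda_3)+3\varepsilon.$$
By this and its rotations, any three consecutive vertices include one with $\lambda_i\ge\delta/30$. These vertices cannot all lie on one edge, so two of them are nonadjacent. ∎

An *extension* of a random independent set $X$ of $C$ is a jointly distributed independent set $I\subseteq Q^\circ$ with no neighbor in $X$. Its *marginals* are the probabilities $\Pr(v\in I)$ for $v\in Q^\circ$. The minimax theorem gives:

> **(M)** If $\mathbb Ef(X)\ge q\omega$ for all $w$, then $X$ has an extension with all marginals at least $q$.

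If all marginals are at least $y$, we can *thin* $I$ by keeping each vertex $v$ independently with probability $y/\Pr(v\in I)\ge\frac13$. All marginals then equal $y$.

**Lemma 12.** *Let $X$ be a good set on the outer cycle $C$ of a piece $Q$. There are an extension $I$ of $X$ and, jointly distributed with them, a good set $X_{C'}\supseteq(X\cup I)\cap V(C')$ on every other 5-cycle $C'$ of $Q$, with the following property. All marginals of $I$ are at least $y$, except that if $|Q^\circ|>N$, up to 40 of them are only at least $y-\kappa$.*

*Proof.* If $|Q^\circ|\le N$, let $Z=Q^\circ$ and call every $C'$ *special*. Otherwise take $E_0$ from Lemma 10, call $C'$ special if it contains an edge of $E_0$, and let $Z$ be the set of inner vertices on special cycles. Each edge is on at most two 5-cycles, so in this case $|Z|\le40$.

Take $X^+$ from Lemma 11. We may regard it as obtained by choosing the family $T_i$ with probability $3\lambda_i$, or $\Pi$ with probability $5\pi$, and then choosing a uniform member.

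*Procedure A.* Use one of the following two extensions of $X^+$, each with probability $\frac12$.

1. Lemmas 7, 9 and 10(b) give $\mathbb Ef(X^+)\ge(\frac13+g\delta/30)\omega$. Use the extension from (M), whose marginals are at least $\frac13+2\varepsilon$.
2. If the chosen family is $\Pi$, extend with marginals at least $\frac13$ by Lemma 9 and (M). If it is $T_i$, pick a uniform pair of distinct vertices $u\in Z$ and $v\in Z\cup V(C)$. By Lemma 7, extend $T_i$ to a 3-coloring in which $u$ and $v$ differ (any extension will do if $Z=\emptyset$). These choices are independent of which member of $T_i$ was chosen. Take the inner vertices with the color of $X^+$. Again the marginals are at least $\frac13$.

The mixture has marginals at least $y$. Thin it to obtain $I$, and put $X_{C'}=(X\cup I)\cap V(C')$. For distinct $u\in Z$ and $v\in Z\cup V(C)$, the second extension ensures
$$\Pr(u\in I,\ v\notin X\cup I)\ge\frac12\cdot\frac1{10}\cdot\frac1{(N+5)^2}\cdot\frac13\cdot\frac13=2\delta.\tag6$$
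The factors account for the second extension, a family $T_i$, the pair, the color of $u$, and thinning.

*Procedure B, used only if $|Q^\circ|>N$.* By Lemmas 9 and 10(a) and (M), $X^+$ has an extension in $Q-E_0$ with marginals at least $\frac13+c/30$. Thin it to obtain $J$. The set $I=J\setminus Z$ is an extension in $Q$.

If $C'$ is special, let $X_{C'}$ be the image of $X$ under an isomorphism $C\to C'$ fixing their common path pointwise. Otherwise $C'$ lies in $Q-E_0$, and we put $X_{C'}=(X\cup J)\cap V(C')$. Thinning drops each inner vertex independently with probability at least $c/60$. So for $u\in Q^\circ$ and $v\ne u$,
$$\Pr(v\in X\cup J,\ u\notin J)\ge yc/60\ge\delta/\kappa.\tag7$$

If $|Q^\circ|\le N$, use A. Otherwise use B with probability $\kappa$ and A with probability $1-\kappa$, independently of $X$. The marginals of $I$ are as claimed.

Under either procedure, $X_{C'}$ is independent, contains each vertex of $C'$ with probability $y$, and agrees with $X$ on $V(C)\cap V(C')$. So pairs of vertices that both lie on $C$ inherit the second condition of goodness from $X$. For all other pairs it follows from (6) if $C'$ is special, and from (7) if it is not. ∎

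**Proof of Theorem 1.** Let $w$ be weights on $V=V(G)$. Surround $G$ by a new, disjoint 5-cycle of weight zero.

Two distinct 5-cycles meet in at most a path, so their interiors are nested or disjoint. Given a 5-cycle $C$ with a vertex inside, consider the other 5-cycles in its closed disk that have a vertex inside. Deleting the interiors of the maximal ones from this disk leaves a piece with outer cycle $C$. Start with the new cycle and repeat inside each deleted interior. The sets $Q^\circ$ of the resulting pieces partition $V$. Each edge of $G$ belongs to exactly one piece in which it is not on the outer cycle.

Put $S=\sum_Qs(Q)$. By (1) and (3),
$$\alpha_w(G)\ge\frac{w(V)}3+\frac S{30}.\tag8$$

On the new cycle, a uniform member of $\Pi$ thinned to marginals $y$ is good. Apply Lemma 12 to the pieces from the outside in, using $X_{C'}$ for the piece inside $C'$. The set $X_{C'}$ contains every vertex already chosen on $C'$, so the union of the extensions is independent.

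In a piece with $|Q^\circ|>N$ we have $w_{\max}\le s(Q)+w(Q^\circ)/N$. The expected weight of the union therefore gives
$$\alpha_w(G)\ge y\,w(V)-40\kappa\Big(S+\frac{w(V)}N\Big)\ge\Big(\frac13+\frac\varepsilon2\Big)w(V)-20S.\tag9$$
Adding 600 times (8) to (9) gives $\alpha_w(G)\ge(\frac13+\frac\varepsilon{1202})\,w(V)$. ∎

## 6. Bounded denominators

We use the following theorem.

* **Klein–Plotkin–Rao [8].** There is an absolute constant $r$ with this property. Let $G_0$ be a connected planar graph. For $j=1,\dots,r$, let $G_j$ be a component of the subgraph induced by at most $k$ consecutive levels of a breadth-first search of $G_{j-1}$. Then any two vertices of $G_r$ are at distance $O(k)$ in $G_0$.

**Proof of Corollary 2.** Take $p$ rational in Theorem 1, and choose an integer $k$ with $p(1-r/k)>1/3$. For each $(i_1,\dots,i_r)\in\mathbb Z_k^r$, perform $r$ rounds of deletions on $G$. In round $j$, run a breadth-first search from the first vertex of each current component, in a fixed vertex order, and delete the levels congruent to $i_j$ modulo $k$. Each vertex is deleted for at most $rk^{r-1}$ of the $k^r$ tuples.

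By the Klein–Plotkin–Rao theorem, the surviving components have size bounded in terms of Δ. Only finitely many graphs can therefore occur as components. Each has a rational optimal fractional coloring. So by Theorem 1 there is a single integer $a=a(\Delta)$ for which all of them are $(a:pa)$-colorable.

Use a separate palette of $a$ colors for each tuple. This gives an $(M:b)$-coloring of $G$ with $M=k^ra$ and $b=p(1-r/k)M>M/3$. Thus $3b\ge M+1$. Replacing each color by six colors gives a $(6M:6b)$-coloring with $6b\ge2M+2$. Discarding surplus colors gives a $(6M:2M+1)$-coloring. ∎
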